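# Which truncated Toeplitz operators have bounded symbols?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every inner function and every truncated Toeplitz operator on its model space, we compute the least supremum norm of a symbol, up to absolute constants. The answer is an explicit exponential oscillation norm. We deduce that the rank-one operator $k_\zeta\otimes k_\zeta$ has a bounded symbol exactly when $k_\zeta$ is exponentially integrable, and we express this through the zeros and the singular measure. We also answer the reproducing kernel question of Baranov, Chalendar, Fricain, Mashreghi and Timotin. The answer is positive for all one-component inner functions and negative in general.

## 1. Introduction

Let $\Theta$ be a nonconstant inner function in the disc $\mathbb D$, and let $m$ be normalized Lebesgue measure on $\mathbb T$. Let $P_\Theta$ be the orthogonal projection of $L^2$ onto $K_\Theta=H^2\ominus\Theta H^2$. The truncated Toeplitz operator with symbol $\varphi\in L^2$ is
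$$A_\varphi f=P_\Theta(\varphi f),\qquad f\in K_\Theta\cap H^\infty .$$
Symbols are not unique. Put
$$\|A\|_{\rm sym}=\inf\{\|\psi\|_\infty: A_\psi=A\}\in[0,\infty].$$
Write
$$k_\lambda=\frac{1-\overline{\Theta(\lambda)}\Theta}{1-\bar\lambda z},\qquad \tilde k_\lambda=\frac{\Theta-\Theta(\lambda)}{z-\lambda},$$
and let $h_\lambda,\tilde h_\lambda$ be these functions normalized in $H^2$. If $\Theta$ has zeros $z_n$ and singular measure $\sigma$, put
$$\mu_\Theta=\sum_n(1-|z_n|^2)\delta_{z_n}+2\sigma .$$
The function $\Theta$ has an angular derivative at $\zeta\in\mathbb T$ exactly when $\int|z-\zeta|^{-2}d\mu_\Theta<\infty$. In that case $k_\zeta\in K_\Theta$, and the integral equals $|\Theta'(\zeta)|=\|k_\zeta\|_2^2$ (see [1]). We call $\Theta$ *one-component* if $\{|\Theta|<r\}$ is connected for some $r\in(0,1)$.

### Known results

Sarason [12] asked whether every bounded truncated Toeplitz operator has a bounded symbol. He asked in particular about the rank-one operator $k_\zeta\otimes k_\zeta$.

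* Baranov, Chalendar, Fricain, Mashreghi and Timotin [2, Theorem 5.3] proved that, for $2<p<\infty$, this operator has an $L^p$ symbol if and only if $k_\zeta\in L^p$. This gave the first counterexamples. For bounded symbols it gives only a necessary condition.
* Baranov, Bessonov and Kapustin [3] proved that all bounded truncated Toeplitz operators have bounded symbols when $\Theta$ is one-component. For general $\Theta$, they showed that $A$ has a bounded symbol if and only if it is induced by some Carleson measure for $K^1_{\Theta^2}$.
* For one-component $\Theta$, Bessonov [4] characterized boundedness by a BMO condition with respect to a Clark measure, with constants depending on $\Theta$.
* Ma [10] and Looi [9] recently proved the conjecture of [2]: *all* bounded truncated Toeplitz operators on $K_\Theta$ have bounded symbols only if $\Theta$ is one-component. Looi also bounds $\|A\|_{\rm sym}/\|A\|$ by a constant times the reciprocal width of an annulus over which $\Theta$ is a covering.

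Thus the spaces that carry counterexamples are known. On those spaces, the results above give no explicit test for whether a given operator has a bounded symbol, even for Sarason's rank-one operator.

### New results

Call a symbol *standard* if it lies in $\mathcal S=\bar\Theta H^2\cap\Theta\overline{H^2}$. This space contains $K_\Theta+\overline{K_\Theta}$. Every truncated Toeplitz operator has a standard symbol, obtained from any symbol by orthogonal projection. It is unique modulo $\operatorname{span}\{\Theta,\bar\Theta\}$.

Let $\omega_\lambda=\mathcal P_\lambda m$ be harmonic measure at $\lambda\in\mathbb D$, where $\mathcal P_\lambda$ is the Poisson kernel. Define
$$\|f\|_{\exp,\lambda}=\inf\Big\{M>0:\int e^{|f|/M}d\omega_\lambda\le2\Big\},\qquad
[\varphi]_\Theta=\sup_{\lambda\in\mathbb D}\ \inf_{a,b\in\mathbb C}\|\varphi-a\bar\Theta-b\Theta\|_{\exp,\lambda}.$$

**Theorem A.** *There is an absolute constant $C$ such that, for every nonconstant inner $\Theta$ and every standard symbol $\varphi$,*
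$$C^{-1}[\varphi]_\Theta\le\|A_\varphi\|_{\rm sym}\le C[\varphi]_\Theta .$$
*In particular, $A_\varphi$ has a bounded symbol if and only if $[\varphi]_\Theta<\infty$.*

Unlike the classical BMO condition, this condition has no John–Nirenberg self-improvement. The criterion becomes false if $e^{t}$ is replaced by $e^{t^\beta}$ with any $0<\beta<1$ (Section 4).

The next theorem is the endpoint $p=\infty$ of [2, Theorem 5.3]. It answers Sarason's rank-one question for every $\Theta$ and $\zeta$.

**Theorem B.** *Let $\Theta$ have an angular derivative at $\zeta\in\mathbb T$. The following are equivalent.*

1. *$k_\zeta\otimes k_\zeta$ has a bounded symbol.*
2. *$\int_{\mathbb T} e^{c|k_\zeta|}\,dm<\infty$ for some $c>0$.*
3. *For some $c>0$,*
$$\sum_n(1-|z_n|)\,e^{c/|\zeta-z_n|}+\int_{\mathbb T}e^{c/|\zeta-\xi|}\,d\sigma(\xi)<\infty .$$

Finally, put
$$\rho(A)=\sup_{\lambda\in\mathbb D}\max\{\|Ah_\lambda\|_2,\|A\tilde h_\lambda\|_2\}.$$
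Question 3 of [2] asks whether $\rho(A_\varphi)<\infty$ implies that $A_\varphi$ is bounded. This is proved in [2] for powers of one Blaschke factor, for singular functions with one atom, and for positive symbols when $\Theta$ is one-component. To my knowledge the question has remained open, also for general one-component functions.

**Theorem C.**

(a) *If $\{|\Theta|<r\}$ is connected, $0<r<1$, then for every $\varphi\in L^2$,*
$$\|A_\varphi\|\le\|A_\varphi\|_{\rm sym}\le\frac{C}{1-r}\,\rho(A_\varphi),$$
*where $C$ is absolute.*

(b) *There are an inner function $\Theta$ and a nonnegative $\varphi\in L^2$ such that $\rho(A_\varphi)<\infty$ and $A_\varphi$ is unbounded.*

Part (a) strengthens the symbol estimates of [3, 9] by replacing the operator norm with the smaller quantity $\rho$. Together with [9, 10], it shows that the implication "$\rho(A)<\infty\Rightarrow\|A\|_{\rm sym}<\infty$" characterizes one-component functions. We do not determine all $\Theta$ for which $\rho(A)<\infty$ implies mere boundedness.

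Exponential conditions of this kind occur in Sundberg's description of the traces of BMOA on interpolating sequences [13]. Constructing BMO functions by Brownian stopping times goes back to Varopoulos's proof [14] of the Garnett–Jones theorem. The main new step here is to drive the stopping times by two superharmonic envelopes built from the symbol. Theorem C(b) is deduced from an example of Nazarov and Volberg [11].

## 2. Preliminaries

Except in Section 4, $c$ and $C$ denote positive absolute constants. We write $\|\cdot\|_{2,\lambda}$ for the norm of $L^2(\omega_\lambda)$ and $\|\cdot\|_*$ for the BMO seminorm on $\mathbb T$. Let $P_+$ be the Riesz projection and $P_-=I-P_+$, so that $P_\Theta=P_+-\Theta P_+\bar\Theta$.

We use two classical facts (see [8]).

* **Zygmund:** $\|P_+\psi\|_{\exp,0}\le C\|\psi\|_\infty$.
* **Fefferman:** $H^1$–BMO duality. In particular, each $v\in \mathrm{BMO}$ can be written as $v_0+h$, with $h\in H^2$ and $\|v_0\|_\infty\le C\|v\|_*$.

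By [12, Theorem 3.1], $A_\varphi=0$ if and only if $\varphi\in\Theta H^2+\overline{\Theta H^2}$. The space $\mathcal S$ is the orthogonal complement of $z\Theta H^2\oplus\overline{z\Theta H^2}$. This gives the existence and uniqueness of standard symbols stated above. If $\Pi$ is the projection onto $zH^2$, the projection onto $\mathcal S$ is
$$Q\psi=\psi-\Theta\,\Pi(\bar\Theta\psi)-\overline{\Theta\,\Pi(\bar\Theta\bar\psi)}.\tag{2.1}$$

**Möbius invariance.** Let $\gamma$ be an automorphism of $\mathbb D$. The unitary $f\mapsto(f\circ\gamma)\sqrt{\gamma'}$ maps $K_\Theta$ onto $K_{\Theta\circ\gamma}$ and transforms $A_\varphi$ into $A_{\varphi\circ\gamma}$. It sends $h_{\gamma(\lambda)}$ and $\tilde h_{\gamma(\lambda)}$ to unimodular multiples of the corresponding functions at $\lambda$. Composition with $\gamma$ takes standard symbols to standard symbols, and $\gamma$ pushes $\omega_\lambda$ to $\omega_{\gamma(\lambda)}$. We may therefore move any given point to the origin.

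**Lemma 1.** *Let $\varphi\in L^2$. If $\Theta\varphi=u+\Theta^2v$ with $u,v\in\mathrm{BMO}$, then $\|A_\varphi\|_{\rm sym}\le C(\|u\|_*+\|v\|_*)$.*

*Proof.* Take Fefferman decompositions $\bar u=u_0+g$ and $v=v_0+h$. Then
$$\varphi=\overline{\Theta u_0}+\Theta v_0+\overline{\Theta g}+\Theta h .$$
Hence $\overline{\Theta u_0}+\Theta v_0$ is a symbol of $A_\varphi$. ∎

Let $(B_t)$ be planar Brownian motion started at $0$, with its usual filtration $(\mathcal F_t)$. Let $T$ be its exit time from $\mathbb D$. For a stopping time $\tau$, the conditional law of $B_T$ given $\mathcal F_\tau$ is $\omega_{B_\tau}$ on $\{\tau<T\}$. The following lemma is standard (see [7, 14]).

**Lemma 2.** *Let $Y$ be square integrable and $\mathcal F_T$-measurable. Suppose that $\operatorname{Var}(Y\mid\mathcal F_\tau)\le K^2$ on $\{\tau<T\}$ for every stopping time $\tau$. Define $y$ on $\mathbb T$ by $y(B_T)=\mathbb E(Y\mid B_T)$. Then $\|y\|_*\le CK$.*

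*Proof.* The martingale $\mathbb E(Y\mid\mathcal F_t)$ has BMO seminorm at most $K$. Let $F$ be an analytic or antianalytic polynomial with $F(0)=0$. Fefferman's martingale inequality gives
$$\Big|\int Fy\,dm\Big|=|\mathbb E\,F(B_T)Y|\le CK\,\mathbb E\sup_{t\le T}|F(B_t)|\le4CK\|F\|_1 .$$
The last step is Doob's $L^2$ inequality for the submartingale $|F(B_{t\wedge T})|^{1/2}$. Now apply $H^1$–BMO duality. ∎

## 3. Proof of Theorem A

Suppose $A_\varphi=A_\psi$ with $\psi$ bounded. Then $Q\psi=\varphi-a\bar\Theta-b\Theta$ for some $a,b$. By (2.1) and Zygmund's theorem, $\|Q\psi\|_{\exp,0}\le C\|\psi\|_\infty$. Möbius invariance gives the corresponding bound at every $\lambda$. Hence $[\varphi]_\Theta\le C\|A_\varphi\|_{\rm sym}$.

The converse follows from homogeneity, Lemma 1, and the next proposition with $\theta=\Theta^2$ and $f=\Theta\varphi$.

**Proposition 3.** *Let $\theta$ be a nonconstant inner function, and let $f\in L^2$ satisfy*
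$$\inf_{a,b\in\mathbb C}\|f-a-b\theta\|_{\exp,\lambda}<1\qquad(\lambda\in\mathbb D).$$
*Then $f=u+\theta v$ with $\|u\|_*+\|v\|_*\le C$.*

*Proof.* For each $\lambda$ choose $a_\lambda,b_\lambda$ so that $f_\lambda=f-a_\lambda-b_\lambda\theta$ satisfies
$$\int e^{|f_\lambda|}d\omega_\lambda\le2 .$$
Taking the first suitable pair in an enumeration of $(\mathbb Q+i\mathbb Q)^2$ makes this choice Borel measurable. Note that $\|f_\lambda\|_{2,\lambda}^2\le2$. Put $\varepsilon(\lambda)=1-|\theta(\lambda)|$.

**Step 1: comparing coefficients.** For $z\in\mathbb D$ consider the positive harmonic function
$$H_z(\lambda)=\int e^{|f_z|}\,d\omega_\lambda .$$
Since $\theta$ is inner, it pushes $\omega_\lambda$ to $\omega_{\theta(\lambda)}$. Also $\omega_{\theta(\lambda)}\ge\frac12\varepsilon(\lambda)m$. By Jensen's inequality, for all $a,b\in\mathbb C$,
$$\int e^{|a+b\theta|/2}d\omega_\lambda\ge\frac{\varepsilon(\lambda)}2\int e^{|a+b\xi|/2}dm(\xi)\ge\frac{\varepsilon(\lambda)}2e^{|a|/2}.$$
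Apply this to $f_\lambda-f_z=(a_z-a_\lambda)+(b_z-b_\lambda)\theta$. By Cauchy–Schwarz, the left side is then at most $(2H_z(\lambda))^{1/2}$. Thus
$$H_z(\lambda)\ge\tfrac18\,\varepsilon(\lambda)^2e^{|a_z-a_\lambda|}.\tag{3.1}$$

**Step 2: two superharmonic envelopes.** Put $x_\lambda=\operatorname{Re}a_\lambda$ and
$$R_\pm(\lambda)=\tfrac12\inf_{z\in\mathbb D}e^{\pm x_z}H_z(\lambda).$$
Using (3.1) for the lower bound and $z=\lambda$ for the upper bound, we get
$$\tfrac1{16}\,\varepsilon(\lambda)^2e^{\pm x_\lambda}\le R_\pm(\lambda)\le e^{\pm x_\lambda}.\tag{3.2}$$
In particular, $R_+R_-\le1$.

By Harnack's inequality, the functions $\log H_z$ are uniformly Lipschitz in the hyperbolic metric. Hence $R_\pm$ are continuous. As infima of harmonic functions, they are superharmonic.

**Step 3: stopping times.** We construct stopping times $\tau_n$ and real $\mathcal F_{\tau_n}$-measurable variables $c_n$ such that
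$$R_+(B_{\tau_n})\le e^{c_n},\qquad R_-(B_{\tau_n})\le e^{-c_n}\qquad\text{on }\{\tau_n<\infty\}.\tag{3.3}$$
Start with $\tau_0=0$ and $c_0=x_0$. Let $\tau_{n+1}$ be the first $t\in(\tau_n,T)$ at which
$$R_+(B_t)=4e^{c_n}\quad\text{or}\quad R_-(B_t)=4e^{-c_n}.$$
Put $\tau_{n+1}=\infty$ if there is no such time. The two equalities cannot hold together. Set $c_{n+1}=c_n+\log4$ in the first case and $c_{n+1}=c_n-\log4$ in the second. One inequality in (3.3) then holds with equality at step $n+1$, and the other follows from $R_+R_-\le1$.

The maximal inequality for positive supermartingales, together with (3.3), gives
$$\mathbb P(\tau_{n+1}<\infty\mid\mathcal F_{\tau_n})\le\tfrac14+\tfrac14=\tfrac12.\tag{3.4}$$
So almost surely only finitely many $\tau_n$ are finite. Define $X_t=c_n$ for $\tau_n\le t<\tau_{n+1}$.

Let $\tau$ be a stopping time, and let $N$ count the finite $\tau_n$ that exceed $\tau$. Applying (3.4) from the first such time onwards gives $\mathbb P(N>k\mid\mathcal F_\tau)\le2^{-k}$. Therefore
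$$\mathbb E(|X_T-X_\tau|^2\mid\mathcal F_\tau)\le C\qquad\text{on }\{\tau<T\}.$$
For $t<T$ we have $R_\pm(B_t)\le4e^{\pm X_t}$. The lower bounds in (3.2) then give
$$|X_t-x_{B_t}|\le\log\big(64/\varepsilon(B_t)^2\big).$$

Repeat Steps 2 and 3 with $\operatorname{Im}a_\lambda$ to obtain a process $X'$, and put $U=X+iX'$. On $\{\tau<T\}$,
$$\mathbb E(|U_T-U_\tau|^2\mid\mathcal F_\tau)\le C,\qquad |U_\tau-a_{B_\tau}|\le C\log\frac e{\varepsilon(B_\tau)}.\tag{3.5}$$

**Step 4: the second coefficient.** Write $\xi=B_T$ and define
$$V=\overline{\theta(\xi)}\,\big(f(\xi)-U_T\big).$$
Fix a stopping time $\tau$, work on $\{\tau<T\}$, and write $\lambda=B_\tau$. Substituting $f=f_\lambda+a_\lambda+b_\lambda\theta$ gives
$$
\begin{aligned}
V-\big[b_\lambda+\overline{\theta(\lambda)}(a_\lambda-U_\tau)\big]
={}&\overline{\theta(\xi)}f_\lambda(\xi)+\overline{\theta(\xi)}(U_\tau-U_T)\\
&+\big(\overline{\theta(\xi)}-\overline{\theta(\lambda)}\big)(a_\lambda-U_\tau).
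\end{aligned}
$$
The expression in square brackets is $\mathcal F_\tau$-measurable. The first two terms on the right have conditional second moments at most $C$. For the third, note that
$$\|\theta-\theta(\lambda)\|_{2,\lambda}^2=1-|\theta(\lambda)|^2\le2\varepsilon(\lambda).$$
By (3.5), its conditional second moment is at most $C\varepsilon(\lambda)\log^2(e/\varepsilon(\lambda))$, which is bounded by an absolute constant.

Thus both $U_T$ and $V$ satisfy the hypothesis of Lemma 2 with an absolute $K$. Taking conditional expectations given $\xi$ in the identity $f(\xi)=U_T+\theta(\xi)V$ gives $f=u+\theta v$ with $\|u\|_*+\|v\|_*\le C$. ∎

## 4. Proof of Theorem B, and sharpness of Theorem A

In this section constants may depend on $\Theta$. We may assume that $\zeta=1$ and $\Theta(1)=1$.

**(1) ⇒ (2).** If $\psi$ is a bounded symbol, then
$$\big(1-\overline{\Theta(0)}\big)k_1=(k_1\otimes k_1)k_0=P_\Theta(\psi k_0).$$
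Since $\psi k_0$ is bounded, Zygmund's theorem gives (2).

**Passing to the half-plane.** Use the variable $w=i(1+z)/(1-z)$, written $x$ on the real line, and keep the same names for functions. Then $1/(1-z)=(w+i)/(2i)$, and
$$dm=\frac{dx}{\pi(1+x^2)},\qquad d\omega_{s+it}=\frac1\pi\frac{t\,dx}{(x-s)^2+t^2}.$$
Put $g=|1-\Theta|\le2$, so that $|k_1|=\frac12|x+i|\,g$. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R$.

Let $\nu$ be the image of the finite measure $2|1-z|^{-2}d\mu_\Theta$, and let $\|\nu\|$ be its total mass. Each zero $w_n$ has mass $2\operatorname{Im}w_n$. For a Borel subset $S$ of the closed half-plane put
$$\Theta_S(w)=\prod_{w_n\in S}\frac{w-w_n}{w-\bar w_n}\cdot\exp\Big(i\int_{S\cap\mathbb R}\frac{d\nu(y)}{y-w}\Big).$$
This is the inner divisor of $\Theta$ carried by $S$, normalized to have angular limit $1$ at infinity. Thus $\Theta=\Theta_S\Theta_{S^c}$. Moreover,
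$$|1-\Theta_S(x)|\le\frac{\nu(S)}{\operatorname{dist}(x,S)},\qquad\int_{\mathbb R}|1-\Theta_S|^2dx=2\pi\nu(S).\tag{4.1}$$
The inequality follows from $|1-\prod u_j|\le\sum|1-u_j|$ for unimodular $u_j$. The identity is the formula for $\|k_1\|_2^2$ from Section 1, applied to $\Theta_S$.

Put $\eta(R)=\nu\{|w|>R\}$. Since $|w+i|=2/|1-z|$, condition (3) is equivalent to $\eta(R)=O(e^{-cR})$ for some $c>0$.

**(2) ⇒ (3).** Let $D=\{x:g(x)>1/2\}$. On $D$ we have $|k_1|\ge|x|/4$. So (2) gives, for some $c'>0$,
$$|D\cap\{|x|>R/2\}|=O(e^{-c'R}).$$
Let $S=\{|w|>R\}$. The function $F=(1-\Theta_S)/(1-z)$ lies in $K_{\Theta_S}\subset K_\Theta$. Hence $\langle\Theta F,F\rangle=0$, that is, $\int\Theta|1-\Theta_S|^2dx=0$. By (4.1),
$$2\pi\eta(R)=\int(1-\Theta)|1-\Theta_S|^2dx\le\pi\eta(R)+2\int_D|1-\Theta_S|^2dx .$$
For $|x|\le R/2$ we have $|1-\Theta_S(x)|\le2\eta(R)/R$. Therefore
$$\pi\eta(R)\le\frac{8\eta(R)^2}R+8\,|D\cap\{|x|>R/2\}|.$$
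Since $\eta$ is bounded, the first term on the right can be absorbed into the left side for large $R$. This proves (3).

**(3) ⇒ (1).** By [2, Lemma 5.1], the operator $k_1\otimes k_1$ has the symbol
$$\varphi=\frac{\Theta-\bar\Theta}{z-1}=\frac i2(x+i)(\Theta-\bar\Theta).$$
It is standard, because $\Theta\varphi=(1+\Theta)k_1$ and $\Theta\bar\varphi=z(1+\Theta)k_1$. We prove slightly more than is needed.

**Lemma 4.** *Let $0<\beta\le1$, and suppose $\eta(R)=O(e^{-cR^\beta})$ for some $c>0$. Then for some $\kappa>0$,*
$$\sup_\lambda\ \inf_{a,b}\int\exp\big(\kappa|\varphi-a\bar\Theta-b\Theta|^\beta\big)\,d\omega_\lambda<\infty.\tag{4.2}$$

*Proof.* Let $L=4\|\nu\|+4$ and $E=\{x:|x|g(x)>L\}$. Suppose $2R\le|x|\le4R$, and let $S=\{|w|>R\}$. Applying (4.1) to $S^c$ gives
$$|x|g(x)\le4\|\nu\|+4R\,|1-\Theta_S(x)|.$$
If also $x\in E$, then $|1-\Theta_S(x)|>1/R$. By Chebyshev's inequality and (4.1),
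$$|E\cap\{2R\le|x|\le4R\}|\le2\pi R^2\eta(R).$$
Summing over dyadic $R\ge1$, we find $\kappa\in(0,1)$ with $\int_Ee^{4\kappa|x|^\beta}dx<\infty$.

For any real $q$, the symbol $\varphi$ agrees modulo $\operatorname{span}\{\Theta,\bar\Theta\}$ with $\frac i2(x-q)(\Theta-\bar\Theta)$. The modulus of this function is at most $|x-q|\,g(x)$. Let $\lambda=s+it$.

*Case 1: $t\ge e^{-2\kappa|s|^\beta}$.* Take $q=0$. The density of $\omega_\lambda$ is at most $1$ where $|x-s|\ge1$. Elsewhere it is at most $1/t\le e^2e^{2\kappa|x|^\beta}$. Hence
$$\int e^{\kappa(|x|g)^\beta}d\omega_\lambda\le e^L+e^2\int_Ee^{4\kappa|x|^\beta}dx=:K .$$

*Case 2: $t<e^{-2\kappa|s|^\beta}$.* Take $q=s$. Where $|x-s|\le1$, we have $|x-s|g\le2$. Where $|x-s|>1$, we have
$$\omega_\lambda\le2t\,\omega_{s+i},\qquad(|x-s|g)^\beta\le2|s|^\beta+(|x|g)^\beta .$$
The point $s+i$ falls under Case 1. Therefore
$$\int e^{\kappa(|x-s|g)^\beta}d\omega_\lambda\le e^2+2te^{2\kappa|s|^\beta}K\le e^2+2K.\qquad∎$$

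Under (3), Lemma 4 applies with $\beta=1$. By Jensen's inequality, decreasing $\kappa$ makes the supremum in (4.2) less than $2$. Thus $[\varphi]_\Theta<\infty$, and Theorem A gives (1). This proves Theorem B. ∎

**Example.** For $\beta>0$, let $\Theta$ be the Blaschke product with zeros
$$z_n=(1-e^{-n^\beta})e^{i/n},\qquad n\ge1.$$
Then $|1-z_n|\asymp1/n$, so $\Theta$ has an angular derivative at $1$. By Theorem B, $k_1\otimes k_1$ has a bounded symbol if and only if $\beta\ge1$.

For $\beta<1$ we have $\eta(R)=O(e^{-cR^\beta})$. So (4.2) holds although no bounded symbol exists. This proves the sharpness statement after Theorem A. These operators also have a symbol lying in every $L^p$, $p<\infty$, so [2, Theorem 5.3] does not detect them.

## 5. Proof of Theorem C

The conjugation $f\mapsto\Theta\overline{zf}$ shows that $\|A_\varphi\tilde h_\lambda\|_2=\|A_{\bar\varphi}h_\lambda\|_2$. Hence taking the real or imaginary part of a symbol does not increase $\rho$. For (a), it therefore suffices to treat real standard symbols with $\rho(A_\varphi)\le1$.

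### A local estimate

**Lemma 5.** *For any nonconstant inner $\Theta$, any real $\varphi\in\mathcal S$ and any $\lambda\in\mathbb D$,*
$$\inf_{a,b}\|\varphi-a\bar\Theta-b\Theta\|_{2,\lambda}\le\frac{2\|A_\varphi h_\lambda\|_2}{\sqrt{1-|\Theta(\lambda)|}}.$$

*Proof.* We may take $\lambda=0$. Put $\alpha=\Theta(0)$. Subtract from $\varphi$ its orthogonal projection onto $\operatorname{span}\{\Theta,\bar\Theta\}$. This keeps $\varphi$ real and does not change the operator. Now $\varphi\perp\Theta H^2$ and $\Theta\varphi\in H^2$, so
$$A_\varphi k_0=P_\Theta(\varphi-\bar\alpha\Theta\varphi)=P_+\varphi-\bar\alpha\,\Theta P_-\varphi .$$
Since $\varphi$ is real, $\|P_-\varphi\|_2\le\|P_+\varphi\|_2$. Thus
$$\|A_\varphi k_0\|_2\ge(1-|\alpha|)\|P_+\varphi\|_2\ge(1-|\alpha|)\|\varphi\|_2/\sqrt2 .$$
Finally, $\|k_0\|_2^2\le2(1-|\alpha|)$. ∎

### Geometry of the sublevel set

Let $\Omega=\{|\Theta|<r\}$ be connected. On each component of a sublevel set of an inner function, the infimum of its modulus is $0$ [6, Lemma 2.1]. So all higher sublevel sets are connected too, and we may assume $r\ge1/2$. By Möbius invariance we may assume $0\in\Omega$. Put
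$$\delta=1-r,\qquad d(\zeta)=\operatorname{dist}(\zeta,\Omega)\le1\quad(\zeta\in\mathbb T).$$
Estimates of the following kind are familiar for one-component functions, a class introduced by Cohn [5]. We need the dependence on $\delta$.

**Lemma 6.** *There are absolute constants $c_0,C>0$ with the following properties.*

(i) *If $0<t\le1$ and $d(\zeta)\le10t$, then $1-|\Theta((1-t)\zeta)|\ge c_0\delta$.*

(ii) *$d>0$ almost everywhere. If $d(\zeta)>0$, then $\Theta$ is analytic near $\zeta$ and $|\Theta'(\zeta)|\le C/d(\zeta)$.*

*Proof.* We first show, by a classical reflection argument, that $|\Theta|\le\sqrt r$ on the segment $[0,q]$ for each $q\in\Omega$. Rotate so that $q>0$, and join $0$ to $q$ by a path in $\Omega$. This path and its reversed complex conjugate form a closed curve on which $|\Theta(z)\overline{\Theta(\bar z)}|\le r$. Each $x\in(0,q)$ either lies on the curve or has odd winding number with respect to it. The maximum principle gives $|\Theta(x)|^2\le r$.

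For (i), choose $q\in\Omega$ with $|q-\zeta|\le11t$. The points $(1-t)q$ and $(1-t)\zeta$ are at bounded hyperbolic distance. Also $1-|\Theta((1-t)q)|\ge1-\sqrt r\ge\delta/2$. Now apply the Schwarz–Pick lemma.

If $d(\zeta)=0$, then (i) prevents $|\Theta|$ from having radial limit $1$ at $\zeta$. So $d>0$ almost everywhere. If $d(\zeta)>0$, then $\Theta$ extends by reflection to the disc $|z-\zeta|<d(\zeta)$, where it is bounded by $1/r\le2$. Cauchy's estimate finishes (ii). ∎

### Proof of (a)

Put $\theta=\Theta^2$ and $f=\Theta\varphi\in H^2\cap\theta\overline{H^2}$. Let $a_\lambda+b_\lambda\theta$ be the orthogonal projection of $f$ onto $\operatorname{span}\{1,\theta\}$ in $L^2(\omega_\lambda)$. The coefficients are continuous in $\lambda$. Put $f_\lambda=f-a_\lambda-b_\lambda\theta$.

Call $\lambda$ *good* if $1-|\Theta(\lambda)|\ge c_0\delta$. We need three estimates. First, Lemma 5 gives
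$$\|f_\lambda\|_{2,\lambda}\le C\delta^{-1/2}\qquad(\lambda\text{ good}).\tag{5.1}$$

Second, the projection of $f_\lambda$ onto $\operatorname{span}\{1,\theta\}$ in $L^2(\omega_z)$ is $(a_z-a_\lambda)+(b_z-b_\lambda)\theta$. Since
$$\|a+b\theta\|_{2,z}^2=\|a\bar\theta+b\|_{2,z}^2\ge|a|^2(1-|\theta(z)|^2),$$
we obtain
$$|a_z-a_\lambda|\le C\delta^{-1/2}\|f_\lambda\|_{2,z}\qquad(z\text{ good}).\tag{5.2}$$

Third, the function $\theta\bar f_\lambda\in H^2$ vanishes at $\lambda$, because $f_\lambda\perp\theta$ in $L^2(\omega_\lambda)$. So $F=\sqrt{1-|\lambda|^2}\,f_\lambda/(1-\bar\lambda z)$ satisfies $\theta\overline{zF}\in H^2$, that is, $F\in K_\theta$. Its norm is $\|f_\lambda\|_{2,\lambda}$. The reproducing kernel of $K_\theta$ at a point $\xi$ with $d(\xi)>0$ has squared norm $|\theta'(\xi)|\le C/d(\xi)$. Hence
$$|f_\lambda(\xi)|^2\,\mathcal P_\lambda(\xi)\le\frac C{d(\xi)}\|f_\lambda\|_{2,\lambda}^2.\tag{5.3}$$

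When $d(\xi)>0$, the point $p(\xi)=(1-d(\xi))\xi$ is good by Lemma 6. Define, almost everywhere on $\mathbb T$,
$$u(\xi)=a_{p(\xi)},\qquad v=\bar\theta(f-u).$$
We claim that for every arc $I$ there is $\lambda\in\mathbb D$ with
$$\frac1{m(I)}\int_I\big(|u-a_\lambda|+|f_\lambda|\big)\,dm\le\frac C\delta.\tag{5.4}$$
Since $v-b_\lambda=\bar\theta(f_\lambda+a_\lambda-u)$, this gives $\|u\|_*+\|v\|_*\le C/\delta$. Lemma 1 then proves (a).

To prove (5.4), let $\zeta$ be the centre of $I$ and $t=m(I)$. For $\xi\in I$ we have $|d(\xi)-d(\zeta)|\le|\xi-\zeta|\le\pi t$.

*Case 1: $d(\zeta)\le10t$.* The point $\lambda=(1-t)\zeta$ is good. Let $3I$ be the concentric arc of triple length, or $\mathbb T$ if $t\ge1/3$. On $3I$ we have $\mathcal P_\lambda\ge c/t$. By (5.1), the function $G=|f_\lambda|^2\mathbf 1_{3I}$ satisfies $\|G\|_1\le Ct/\delta$. In particular, the mean of $|f_\lambda|$ over $I$ is at most $C\delta^{-1/2}$.

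For $\xi\in I$ we have $d(\xi)\le14t$, so $\mathcal P_{p(\xi)}\le C\mathcal P_\lambda$ outside $3I$. With $M$ the Hardy–Littlewood maximal operator, it follows that
$$\|f_\lambda\|_{2,p(\xi)}^2\le C\,MG(\xi)+C/\delta .$$
The weak type $(1,1)$ bound for $M$ gives
$$\int_I(MG)^{1/2}dm\le C(t\|G\|_1)^{1/2}\le Ct\delta^{-1/2}.$$
Together with (5.2), this proves (5.4).

*Case 2: $d(\zeta)>10t$.* Take $\lambda=p(\zeta)$. For $\xi\in I$, both $|\xi-\zeta|$ and $|d(\xi)-d(\zeta)|$ are less than $d(\zeta)/3$. So $p(\xi)$ is at bounded hyperbolic distance from $\lambda$. Harnack's inequality, (5.1) and (5.2) give $|u(\xi)-a_\lambda|\le C/\delta$. Also $\mathcal P_\lambda(\xi)\ge c/d(\xi)$, so (5.1) and (5.3) give $|f_\lambda(\xi)|\le C\delta^{-1/2}$. This proves (5.4). ∎

### Proof of (b)

We use the theorem of Nazarov and Volberg [11], in the form recorded in [2, Remark 7.2]. There are an inner function $\Theta$ and a nonnegative $W\in L^2$ such that $A_W$ is unbounded and
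$$K:=\sup_{\lambda\in\mathbb D}\int W|h_\lambda|^2dm<\infty .$$
As noted in [2], this quadratic condition is weaker than $\rho(A_W)<\infty$. We therefore build a different symbol from the truncations of $W$.

Let $W_n=\min(W,n)$ and $M_n=\|A_{W_n}\|$. The sequence $M_n$ increases to infinity. Otherwise, monotone convergence would give $\int W|f|^2dm\le(\sup_n M_n)\|f\|_2^2$ on $K_\Theta$, and $A_W$ would be bounded.

Each $A_{W_n}$ is a bounded positive operator, so $A_{W_n}^2\le M_nA_{W_n}$. Thus
$$\|A_{W_n}h_\lambda\|_2^2\le M_n\int W_n|h_\lambda|^2dm\le M_nK .$$
Choose $n_j$ with $M_{n_j}\ge16^j$, and put
$$\varphi=\sum_{j\ge1}2^{-j}M_{n_j}^{-1/2}\,W_{n_j}.$$
The series converges in $L^2$, and $\varphi\ge0$. Each $h_\lambda$ is bounded, so we may sum the estimates termwise and obtain $\|A_\varphi h_\lambda\|_2\le\sqrt K$. Since $\varphi$ is real, $\rho(A_\varphi)\le\sqrt K$.

On the other hand, on $K_\Theta\cap H^\infty$ the quadratic form of $A_\varphi$ dominates that of $2^{-j}M_{n_j}^{-1/2}A_{W_{n_j}}$ for every $j$. The latter operator has norm $2^{-j}M_{n_j}^{1/2}\ge2^j$. Hence $A_\varphi$ is unbounded. ∎
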